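# Exact lattice realization of a complex CFT: Two-dimensional Potts lattice gas with $Q=5$ states

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $Q>4$ the two-dimensional Potts model is expected to possess two complex conformally invariant fixed points. On the lattice, the evidence so far is numerical. We consider a Potts lattice gas at explicit complex couplings and localize all its Bethe roots for $4<Q\le5$. This proves that its Perron–Frobenius eigenvalue, continued beyond $Q=4$, has the finite-size correction of the complex CFT. For $Q=5$ we obtain in closed form the central charge $c=1.13755+0.02107\,i$ and the magnetic exponent $\Delta_\sigma=0.13360+0.02046\,i$. We do not prove that the eigenvalues found are those of largest modulus.

---

Baxter found in 1973 that the transition of the $Q$-state Potts model ceases to be continuous beyond $Q=4$ [1]. A proof came much later [2]. The mechanism became visible once vacancies were allowed [3]: the resulting lattice gas has a critical and a tricritical fixed point, which annihilate at $Q=4$ [4]. Gorbenko, Rychkov and Zan [5] proposed that they survive as two conjugate complex conformal field theories (CFTs), whose data continue those of the Coulomb gas.

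This proposal has passed several numerical tests. Haldar *et al.* [6] diagonalized the honeycomb O($n$) model at the continuation of Nienhuis' critical point to $n>2$. Jacobsen and Wiese [7] located the fixed points of a triangular-lattice Potts model and measured $c\approx1.1377+0.0221\,i$ at $Q=5$, together with the low-lying spectrum. Tang *et al.* [8] studied a non-Hermitian five-state chain. The detailed account [9] states the identification with the continued CFT as a conjecture.

For $n\le2$ the honeycomb model [10] is solved by Bethe ansatz [11], and its conformal data were derived assuming a pattern for the roots [12]. Integrable couplings have also been continued to complex values in spin chains [13,14]. There, however, the roots leave the real axis, and convexity no longer guarantees that the required solution exists.

In this Letter we construct that solution up to $Q=5$. The model and its couplings are those of [6,10]; the proof is new. It uses the counting function of [15]. Near the ends of the root distribution we compare with a quantization scheme of the type studied by Voros and Avila [16].

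Each site of a triangular lattice is vacant or carries one of $Q$ colors, and neighbors may not carry different colors. A triangle with $0,1,2,3$ vacancies has weight
$$1,\qquad xQ^{1/12},\qquad xQ^{-1/12},\qquad 1 .$$
The powers of $Q$ multiply to $\sqrt Q^{\,\chi}$, where $\chi$ is the Euler characteristic of the vacant region. Summing over colors gives loops on the honeycomb lattice, with weight $x$ per vertex and $n=\sqrt Q$ per loop. We set
$$n=2\cos\pi(1-g),\qquad \lambda=\tfrac\pi4(2-g),\qquad x=\frac1{2\cos\lambda}.\tag1$$
For $Q>4$ we take $g=1-i\beta$, so that $n=2\cosh\pi\beta$ and $x^{-2}=2-i\sqrt{n-2}$. The range $Q\le5$ lies within $\beta\le\beta_*=0.1532$.

The transfer matrix $T_L$ adds a periodic row of $2L$ triangles. It acts on link patterns without through-lines, and gives weight $\tilde n=2\cos\phi$ to non-contractible loops.

**Theorem.** *Let $4<Q\le5$, and let $\phi=\pi/2$ or $\phi\in i[0,\pi\beta]$. For all large $L$, the matrix $T_L$ has an eigenvalue with*
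$$\ln\Lambda_L(\phi)=Lf+\frac{\sqrt3\,\pi}{12L}\Big(1-\frac{6\phi^2}{\pi^2g}\Big)+o(1/L).\tag2$$
*Here, with $s=g/(2-g)$,*
$$f=2\ln x+\int_{-\infty}^\infty\frac{\sinh s\kappa\,\sinh\kappa\;d\kappa}{\kappa\,\sinh[(1+s)\kappa]\,(2\cosh\kappa-1)} .$$
*This eigenvalue is an analytic continuation of the Perron–Frobenius eigenvalue at real weights. For $Q=5$, both $\Lambda_L(i\pi\beta)$ and $\Lambda_L(\pi/2)$ are eigenvalues of the lattice gas itself, the latter at least fourfold.*

A row has height $\sqrt3/2$. The finite-size scaling relations [17] therefore give
$$c=1+\frac{6\beta^2}{1-i\beta},\qquad \Delta_\sigma=\frac{1+4\beta^2}{8(1-i\beta)},$$
as predicted in [5]. The values $2\le\tilde n<n$ give in addition a continuous family of complex dimensions, $[\phi^2/\pi^2+\beta^2]/2g$.

*Bethe equations.* Put $\nu=6\lambda/\pi$, $\theta=i\pi/6$ and $[t]=\sinh(\nu t/2)$, and define
$$a(t)=e^{i\phi}\Big(\frac{[t-2\theta]}{[t+2\theta]}\Big)^{L}\prod_{k=1}^L\frac{[t-t_k+4\theta][t-t_k-2\theta]}{[t-t_k-4\theta][t-t_k+2\theta]} .$$
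We use two known facts. First, $T_L$ has the spectrum of the twisted Izergin–Korepin transfer matrix at zero magnetization [11,12,18]. Second, if the $t_j$ are distinct and $a(t_j)=-1$, Tarasov's vector [19] is either zero or an eigenvector with eigenvalue
$$\Lambda=x^{2L}\lim_{t\to\theta}\Big(1+\frac1{a(t-\theta)}\Big)\prod_je^{\ell(t-t_j)},\qquad e^{\ell(t)}=\frac{[t+3\theta][t-3\theta]}{[t+\theta][t-\theta]}.\tag3$$

Let $p_\alpha(t)=\frac{\nu}{2\pi}\frac{\sin\alpha}{\cosh\nu t-\cos\alpha}$, $W=p_{2\lambda}-p_{4\lambda}$ and $F(t)=\int_{-\infty}^tW$. Then $a=e^{2\pi iZ}$, and we seek the solution of
$$Z(t_j)=j-\tfrac12,\qquad Z(t)=\frac\phi{2\pi}+L\int_{-\infty}^tp_{2\lambda}+\sum_kF(t-t_k).\tag4$$

*Real couplings.* Let $2/3\le g\le1$ and $0\le\phi<\pi g/2$. Then $p_{2\lambda}$ and $W$ are positive, so (4) are the stationarity conditions of a strictly convex function [20]. Pulling $k$ roots away to one side costs at least $k^2g/4-k\phi/2\pi>0$ per unit distance. Hence there is exactly one real solution, and it is analytic in the parameters. This remains true with real inhomogeneities on the columns.

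Tarasov's vector is regular for distinct real roots. It is a product of $L$ lowering operators on the reference state, plus terms proportional to vacuum eigenvalues $\alpha_1(t_j)$. Move the inhomogeneities far apart. Each root then follows one of them and solves a one-site equation. Sending $e^{i\phi}$ to $0$ or $\infty$ continues this solution to $\alpha_1(t_j)=0$, where only the product survives. At large separations the $R$-matrix is diagonal and invertible in a suitable gauge, so the $j$th operator lowers the $j$th spin and the product is nonzero. By analyticity, $\det(\Lambda-T_L)=0$ identically.

To identify this eigenvalue, take the percolation point $g=2/3$, $\phi=\pi/3$ (see also [21]). All weights equal one, and the Perron–Frobenius eigenvalue is $2^L$. Let $t_1=-\infty$, and let the other roots be the real zeros of
$$\Pi(t)=(\sinh t+i\sqrt3/2)^L-(\sinh t-i\sqrt3/2)^L .$$
Then $a=-([t-2\theta]/[t+2\theta])^L\,\Pi(t-2\theta)^2/\Pi(t+2\theta)^2$. At a zero of $\Pi$,
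$$\frac{\Pi(t+2\theta)^2}{\Pi(t-2\theta)^2}=\Big(\frac{\sinh(t/2-\theta)}{\sinh(t/2+\theta)}\Big)^{2L}=\Big(\frac{[t-2\theta]}{[t+2\theta]}\Big)^L ,$$
so $a=-1$. The range of $Z$ contains only $L-1$ half-integers, which forces (4). By the implicit function theorem in $e^{2t_1}$, this is the limit of the real solution as $\phi\uparrow\pi/3$.

Since $\Pi(4\theta)=(i\sqrt3)^L$, Eq. (3) gives $|\Lambda|=3^{L/2}|(1+1/a)/\Pi|_{t=0}=2^L$. For positive weights $T_L$ is primitive. Thus $\Lambda$ is its Perron–Frobenius eigenvalue here, and by analyticity throughout the real region.

*Complex couplings.* With $\kappa=\pi k/3$, the Fourier transforms are
$$\hat p_{2\lambda}(k)=\frac{\sinh s\kappa}{\sinh(1+s)\kappa},\qquad 1-\hat W=(2\cosh\kappa-1)\,\hat p_{2\lambda}.\tag5$$
It follows that $\zeta(t)=\frac L2+\frac L\pi\arctan\frac{2\sinh t}{\sqrt3}$ solves $\zeta=L\int p_{2\lambda}+W*\zeta$.

Let $\gamma$ be a path through the roots in order, $\mathcal N(t)$ the number of roots passed, and $\tau=-\phi/\pi g$. Integrating (4) by parts gives
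$$Z=\zeta-\tau+E,\qquad E(t)=\int_\gamma W(t-t')\,S(t')\,dt',\qquad S=\mathcal N-\zeta+\tau .\tag6$$
The singularities of $W$, and of the kernel $G$ with $\hat G=\hat W/(1-\hat W)$, satisfy $|\Im t|\ge\max(\pi/3,\,3|\Re t|)$. Our paths are graphs of slope less than 3, so convolution identities remain valid along them.

We describe the left half of the roots; the right half follows from $t\to-t$, $\phi\to-\phi$. For $\phi=\pi/2$ the leftmost root is at $-\infty$ when $Q=4$. We call it $t_0$ and number the others from 1. This replaces $\tau$ by $\tau+1$ and adds $-F(t_0-t)$ to $E$. With $\tau_*=i\beta/(1-i\beta)$, there is a vacuum case and a magnetic case:
$$\text{V}:\ \tau\in[-\tau_*,\tau_*],\qquad\qquad \text{M}:\ \tau=\tfrac12(1\pm\tau_*).$$

Write $u_k=k-\frac12+\tau$ and $\zeta_k=\zeta(t_k)=u_k+\varepsilon_k$. The Bethe equations become $\varepsilon_j+E(t_j)=0$. For the outermost roots we use the coordinates $z=\zeta_1^{3/2}$ and $y=(\sqrt3Le^{t_0}/\pi)^\nu$. Define
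$$P_0=\sum_{k\ge2}u_k^{-3/2},\qquad z_c=\frac{\pi u_1}{2P_0},\qquad c_k=\frac{\sin2k\lambda-\sin4k\lambda}{\pi k}.$$

**Proposition.** *For $0\le\beta\le\beta_*$ and large $L$, Eqs. (4) have exactly one solution in the polydisc*
$$|\varepsilon_k|\le r=\tfrac15\ \ (k\ge2),\qquad |z-z_c|\le d,\qquad |c_1y|\le0.027,$$
*imposed at both ends, with $d$ given in Table I. This solution is nondegenerate.*

By Rouché's theorem in several variables, it suffices that on each face the corresponding equation be dominated by its linear part. We take for $\gamma$ the polygon through $0,\zeta_1,\tau+1,\zeta_2,\tau+2,\dots$ in the plane of $u=\zeta(t')$. On the cell from $\tau+k-1$ to $\tau+k$, for $k\ge2$,
$$\int|S|\,|du|=\tfrac14+|\varepsilon_k|^2\le m=0.29 .$$

Suppose domination fails along a sequence $L\to\infty$, at an index $j$ counted from the nearer end. If $j\to\infty$, the nearby cells shrink in the variable $t$. Then $\limsup|E|\le m\int|W|<0.19<r$ by (8) and (9) below, a contradiction. If $j$ stays bounded, dominated convergence leads to the edge problem
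$$E(\zeta)=\int W(\ln\zeta/u)\,S(u)\,\frac{du}u .$$
We now prove strict inequalities for this problem, writing $\rho=|\zeta|$ and $B=\tau+1$.

Table I collects elementary bounds for the discs. At $\beta_*$, the extreme centers are $z_c=0.401e^{0.373i}$ and $0.445e^{-0.345i}$ in case V, and $0.963e^{0.100i}$ and $0.992e^{-0.097i}$ in case M. In both cases, any two points of $\gamma$ beyond $B$ subtend an angle below $0.28$ at the origin.

| | V | M |
|---|---|---|
| $d$ | 0.19 | 0.32 |
| $\lvert P_0\rvert\ge$ | 1.91 | 1.60 |
| $\lvert z_c-u_1^{3/2}\rvert\le$ | 0.06 | 0.035 |
| range of $\lvert z\rvert$ | 0.20–0.636 | 0.64–1.315 |
| $\lvert\varepsilon_1\rvert\le$ | 0.22 | 0.26 |
| lower bound $x_0$ on $\Re B$ | 0.977 | 1.488 |
| angle $b_1$ between $\zeta_1$ and later points $\le$ | 0.62 | 0.36 |
| angle $b_2$ between $\zeta_1$ and $B$ $\le$ | 0.43 | 0.25 |
| mean $\bar l$ of $\lvert\ln B/\zeta\rvert$ on $[u_1,\zeta_1]$ $\le$ | 0.98 | 0.56 |
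| range of $\lvert\zeta_2\rvert$ | 1.28–1.74 | 1.78–2.22 |
| $\lvert\zeta_j\rvert\ge$, for $j\ge3$ | 2.27 | 2.78 |

*Table I. Geometry of the polydisc.*

*The kernel.* We split $W=W_0+D$, where $W_0=3/(4\pi\cosh\frac32t)$ is the kernel at $Q=4$. Accordingly $E=E_0+E_D$, apart from the term due to $t_0$. Since $\int W_0=\frac12$ and $\int W_0e^t=1$,
$$E_0(\zeta)=\frac1\pi\sum_k\arctan(\zeta/\zeta_k)^{3/2}-\zeta+\frac\tau2 .\tag7$$
From (5),
$$\hat D=\Big(1-\frac1{2\cosh\kappa}\Big)\frac{\sinh i\beta v}{\sinh v},\qquad v=\frac{2\kappa}{1+i\beta}.$$
The kernel $D$ is even. Shifting the Fourier contour to $\kappa=p+i\pi/3$ gives
$$|D(t)|\le M(|\Im t|)\,e^{-|\Re t|},\qquad M(b)=\max_\pm\frac3{2\pi^2}\int|\hat D|\,e^{\pm3pb/\pi}\,dp .\tag8$$

Use $|\sinh i\beta v|^2\le\sinh^2(\beta\Im v)+(\beta\Re v)^2$. The resulting majorant of $|\hat D|$ increases with $\beta$, because the logarithmic derivative of the numerator exceeds 6 while that of $|\sinh v|$ is below 4. So it suffices to take $\beta=\beta_*$. There the majorant vanishes at $p=0$, decays like $|p|e^{-1.95|p|}$, and takes these values:

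| $\lvert p\rvert$ | 0.25 | 0.5 | 1 | 1.5 | 2 | 3 |
|---|---|---|---|---|---|---|
| $p<0$ | 0.149 | 0.209 | 0.142 | 0.073 | 0.036 | 0.007 |
| $p>0$ | 0.101 | 0.116 | 0.074 | 0.039 | 0.019 | 0.004 |

Evaluating the three integrals by hand gives $0.061$, $0.070$ and $0.092$. We use the rounded bounds
$$M(0)\le0.064,\qquad M(0.28)\le0.072,\qquad M(0.62)\le0.095,\tag9$$
and interpolate linearly, since $M$ is convex.

Next consider the part of $\gamma$ beyond $B$. Its mass $\int|S||du|$ in $\Re u\le\Re B+\xi$ is at most $m\xi+m^2/2$. Indeed, at horizontal distance $\delta$ from the end of a cell, once the root is passed, a mass of at least $\delta^2/2$ remains. Before the root the bound follows by convexity. By (8), $|D/u|\le M\min(1/\rho,\,\rho/(\Re u)^2)$, which decreases with $\Re u$. This part therefore contributes to $|E_D|$ at most
$$M\rho\Big(\frac m{x_0}+\frac{m^2}{2x_0^2}\Big)\quad(\rho\le x_0),\qquad M\Big(2m-\frac{mx_0-m^2/2}\rho\Big)\quad(\rho\ge x_0).\tag{10}$$

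*The root $t_0$.* Its equation is $\sum_{k\ge1}\mathcal F(y\zeta_k^{-\nu})=-i\beta/4$, where $\mathcal F(w)=\sum c_kw^k$. We have $|c_1|\ge1/\pi$, and $|\mathcal F(w)/c_1w-1|\le0.85|w|$ for $|w|\le0.15$.

By the mass bound above, $\sum_{k\ge2}\zeta_k^{-\nu}$ is within $0.2$ of $B^{1-\nu}/(\nu-1)$, whose real part exceeds $1.27$. Also $\Re\,\zeta_1^{-\nu}\ge0.63$. Hence $\Re\sum_{k\ge1}\zeta_k^{-\nu}\ge1.7$. Moreover $\sum|\zeta_k^{-2\nu}|\le3.1$ and $|y|\le0.085$.

On the face $|c_1y|=0.027$ the linear term dominates, since
$$0.027\,(1.7-0.85\cdot0.085\cdot3.1)>0.039>\beta/4 .$$
At every other root we get $|F(t_0-t)|\le0.033\,\rho^{-3/2}$.

*The first root.* Put $w_k=z\zeta_k^{-3/2}$ and $P=\sum_{k\ge2}\zeta_k^{-3/2}\arctan(w_k)/w_k$. By (7), the equation for $j=1$ is
$$P_0(z-z_c)+z(P-P_0)+\pi E_D(\zeta_1)-\pi F(t_0-t_1)=0,\tag{11}$$
with the last term absent if there is no $t_0$.

Moving the roots changes $P$ by at most $\sum_{k\ge2}[(|u_k|-r)^{-3/2}-|u_k|^{-3/2}]$. This is $0.2102$ in case V and $0.115$ in case M. The nonlinearity of the arctangent adds $0.0548$ and $0.061$. So $|P-P_0|\le0.265$ and $0.18$, respectively.

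With $l=\ln(B/\zeta)$, the first cell contributes to $E_D$ the amount
$$C(\zeta)=\int_0^\infty D(t)(\tau-\zeta e^{-t})\,dt+\int_0^lD(t)(B-\zeta e^t)\,dt .$$
Differentiating gives $|C'|\le\frac12M(0)+M(b_2)|l|$. At $\zeta=u_1$ the two integrals largely cancel:
$$C(u_1)=-2u_1\int_0^lD\,(\cosh t-1)\,dt+\int_l^\infty D\,(\tau-u_1e^{-t})\,dt .$$
At $t=l$ the last bracket equals $-1/4B$. The last integral is thus at most $\frac12M|u_1/B|\,(|\tau|+1/4|B|)$. Here $|\Im l|\le0.16$, so $M\le0.069$, and we find
$$|C(u_1)|\le0.069\,(0.041+0.107)\ \ \text{(V)},\qquad |C(u_1)|\le0.069\,(0.018+0.230)\ \ \text{(M)}.$$

We add $|\varepsilon_1|[\frac12M(0)+M(b_2)\bar l\,]$ and the bound (10) with $M(b_1)$. This gives
$$|E_D(\zeta_1)|\le\begin{cases}0.0103+0.0250+0.0241&\text{(V)}\\ 0.0172+0.0189+0.0203&\text{(M)}\end{cases}$$
and both sums are below $0.06$. On $|z-z_c|=d$ the first term of (11) dominates, since
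$$\text{V}:\quad 0.265\cdot0.636+0.06\pi<0.358<1.91\cdot0.19,$$
$$\text{M}:\quad 0.18|z|+0.06\pi+0.033\pi/|z|<0.505<1.60\cdot0.32 .$$

*The other roots.* For $j\ge2$ we must show $|E(\zeta_j)|<r$. The first cell has mass at most $\frac14+|\varepsilon_1|^2+|\tau|(\frac12+|\varepsilon_1|)+\frac12|\tau|^2\le0.42$ in case V. In case M we route $\gamma$ through $\tau$, which gives $\frac14+|\varepsilon_1|^2+\frac12|\tau|^2\le0.46$. This cell has weight $M(b_1)/\rho$. Together with (10),
$$|E_D|\le0.042+A_1/\rho,\qquad A_1=0.023\ \text{(V)},\quad 0.008\ \text{(M)}.$$

For $E_0$, the kernel is
$$h(u)=\frac{W_0(\ln\zeta/u)}u=\frac3{2\pi}\,\frac{\zeta^{3/2}u^{1/2}}{\zeta^3+u^3}.$$
First put every root at $u_k$. Then $2\pi iS=\ln(1+e^{-2\pi i(u-\tau)})-\ln(1+e^{2\pi i(u-\tau)})$, and we rotate the two terms onto vertical half-lines. The poles $u=\zeta e^{\pm i\pi/3}$ contribute less than $0.001$.

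In case V the half-lines start at 0, and the logarithms are bounded by $e^{\pm2\pi\Im\tau-2\pi|u|}$. They contribute at most
$$1.03\cdot\frac3{4\pi^2}\,\frac{\Gamma(3/2)}{(2\pi)^{3/2}}\,2\cosh(0.3\pi)\,\rho^{-3/2}\le0.0135\,\rho^{-3/2},$$
where $1.03$ accounts for the denominator of $h$. In case M they start at $\tau$ and give $0.017\rho^{-3/2}$, to which the segment $[0,\tau]$ adds $0.025\rho^{-3/2}$.

Now move the first root into place. By (7) this costs at most $0.25\rho^{-3/2}/(\pi\sin3b_1)$ in case V, and $0.355\rho^{-3/2}/\pi$ in case M. Including the effect of $t_0$, we arrive at
$$|E|\le0.043+\frac{A_1}\rho+\frac{A_2}{\rho^{3/2}}+\sum_{k\ge2}\int_{u_k}^{\zeta_k}|h|\,|du|,\tag{12}$$
with $A_2=0.097$ (V) and $0.188$ (M).

For $j=2$, the term $k=2$ is at most $0.036$ (V) or $0.026$ (M). For $k\ge3$ we use $|h|\le\frac3{2\pi}\rho^{3/2}|u|^{-5/2}$, and these terms sum to at most $0.024\rho^{3/2}$ or $0.017\rho^{3/2}$. The resulting bound is convex in $\rho$. At the ends of the range of $|\zeta_2|$ it is below $0.199$ and $0.190$ in case V, and below $0.194$ and $0.186$ in case M.

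For $j\ge3$, we have $|h(u)|\le H(|u|)/\cos0.42$, where $H(v)=\frac3{2\pi}\rho^{3/2}v^{1/2}/(\rho^3+v^3)$. This function is unimodal, with maximum below $0.304/\rho$. Let $v_0=1$ (V) or $\frac32$ (M). The segments $[u_k,\zeta_k]$ have total length at most $r(\delta+1.06)$ in an annulus of width $\delta$, and at most $r(\delta+0.53)$ in $|u|\le v_0+\delta$. Integrating over the level sets of $H$ bounds the sum in (12) by
$$0.22\Big[\frac12+\frac{0.323}\rho-\frac1\pi\arctan\Big(\frac{v_0}\rho\Big)^{3/2}-0.53\,H(v_0)\Big].$$
The two negative terms contribute at most $-0.118\rho^{-3/2}$ (V) or $-0.181\rho^{-3/2}$ (M). Hence (12) is below $0.195$ in both cases. This proves the Proposition.

Being nondegenerate, the solution is analytic in $(g,\phi)$ near the parameter set. At $g=1$ it is real by uniqueness, and in case M one has $y>0$ for $\phi$ slightly below $\pi/2$. It therefore joins the real solution found above. Thus (3) continues the Perron–Frobenius eigenvalue, and $\det(\Lambda-T_L)=0$ persists.

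*The finite-size correction.* From now on $t_0$ counts as an ordinary root, and $\tau=-\phi/\pi g$. For $\beta>0$ we have $y\ne0$. We choose $t_0$ modulo $2\pi i/\nu$ with $|\Im t_0|\le2.1$. Then $\Re(t_1-t_0)\ge1$, so $\gamma$ still has slope less than 3.

Let $R=\mathcal N-Z=S-E$. By (6), $E=G*R$, and by (5), $1+\hat G(0)=2/g$. The Proposition makes $R$ bounded uniformly in $L$. It tends to $-\phi/2\pi$ at both ends, and jumps from $-\frac12$ to $\frac12$ at each root. On bounded sets $\gamma$ approaches the real axis and $Z'/\zeta'\to1$. Hence $R\to0$ and $R^2\to\frac1{12}$ weakly.

For $t$ on the imaginary axis below $\theta$, integration by parts gives
$$\sum_j\ell(t-t_j)=\int\ell(t-t')\,d\zeta+\int K(t-t')R(t')\,dt',$$
$$K=\ell'+G*\ell'=\frac d{dt}\ln\frac{2\cosh t+\sqrt3}{2\cosh t-\sqrt3}.$$
We used $\hat\ell\propto\hat p_{2\lambda}\sinh(\kappa/2)/\kappa$. At $t=\theta$, the first integral combines with $x^{2L}$ to give $Lf$.

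The kernel $K$ has a pole at $\theta$. We split off $K_2=Ke^{-(t-\theta)^2}$, leaving $K_1$ regular there. In the $K_2$ integral we may restrict to $|\Re t'|\le\frac12\ln L$. We write $2\pi iR=\ln(1+1/a)-\ln(1+a)$ and push the two terms a fixed distance below and above $\gamma$. There they are $O(e^{-\text{const}\sqrt L})$. Up to $o(1/L)$ only the residue remains, and it cancels the factor $1+1/a$ in (3).

We can now set $t=\theta$ and obtain
$$L(\ln\Lambda-Lf)=\int\psi R\,d\zeta+o(1),\qquad \psi(t)=\frac{LK_1(\theta-t)}{\zeta'(t)} .$$
The function $\psi$ is independent of $L$, and tends exponentially to $\psi_\pm=\pm2\pi e^{\pm\theta}$ as $\Re t\to\pm\infty$.

Insert $d\zeta=dZ-dE$. Since $R^2$ is continuous and $R\,dZ=-d(R^2/2)$,
$$\int\psi R\,dZ\to(\psi_+-\psi_-)\Big(\frac1{24}-\frac{\phi^2}{8\pi^2}\Big).$$
In the other term we cut off both integrations and use that $G'$ is odd:
$$\int\psi R\,dE=\frac12\iint[\psi(t)-\psi(t')]\,G'(t-t')R(t)R(t')\,dt\,dt'+(\psi_+-\psi_-)\,\hat G(0)\frac{\phi^2}{8\pi^2}.$$
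The last term comes from the region where $t'$ lies beyond the cutoff. The double integral has an integrable kernel, so it tends to zero as $R\to0$ weakly. With $\psi_+-\psi_-=2\sqrt3\,\pi$, this proves (2).

*Return to spins.* For $\tilde n=n$ we may forget on which side of the cylinder an arc passes. The Perron–Frobenius eigenvalue survives in this quotient. By continuation along $\phi=\pi(1-g)$, so does $\Lambda_L(i\pi\beta)$.

The vacancy and the $Q$ colors form a star graph, with eigenvalues $\pm\sqrt Q$ and, $Q-1$ times, zero. An eigenvector with eigenvalue $\tilde n$ maps link patterns to spin states: one sums over the colorings of their regions, and weights the region at infinity by the eigenvector. This map intertwines the transfer matrices [22].

It also pulls the standard bilinear form back to the loop-counting form. For each set of occupied edges, the latter is a meander matrix, on the disc for $\tilde n=n$ and on the annulus for $\tilde n=0$. The determinants are products of powers of $\sinh k\pi\beta/\sinh\pi\beta$ and of $\tilde n^2-4\cosh^2k\pi\beta$, respectively, with $k\ge1$ [23]. None of these factors vanishes, so the maps are injective. Orthogonal eigenvectors give orthogonal images, hence the fourfold degeneracy at $Q=5$. This completes the proof of the Theorem.

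Three parts of the scenario of [7,9] remain unproved. We have not shown that $\Lambda_L(i\pi\beta)$ has the largest modulus, although the numerics of [6] indicate that it does up to $n\approx12.3$. The energy operators and descendants require other root patterns. Finally, the restriction $Q\le5$ comes from the estimates in the Proposition, and we expect (2) to hold well beyond it.
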